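\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMD}{\mathsf{EMD}}
\newcommand{\Chamfer}{\mathsf{Chamfer}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\grid}{\operatorname{\mathbf{grid}}}
\DeclareMathOperator*{\Ex}{\mathbf{E}}
\DeclareMathOperator*{\Prx}{\mathbf{Pr}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bF}{\boldsymbol{F}}
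\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Hashing the Earth Mover's Distance Around a Random Pivot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jayaram, Waingarten, and Zhang on nearest neighbor search under the Earth Mover's Distance ($\EMD$). For a dataset of $n$ sets, each consisting of $s$ vectors in $(\R^d,\ell_p)$ with $p\in[1,2]$, they obtained approximation $\tilde O(\log s)$ with preprocessing time $n^{1+\eps}\cdot\mathrm{poly}(sd)$ and query time $n^{\eps}\cdot\mathrm{poly}(sd)$. Our proof gives approximation $O(\log s)$ in the same time.

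The hash function is built from one random dataset point $z$. It is only asked to separate a query from the points that are at least as far away as $z$, and by symmetry these make up at least half of the dataset on average. No distinction between dense and sparse regions is needed. The same argument gives a data-dependent locality-sensitive hash family with approximation $O(\log s)$, which for $p=1$ matches the known lower bound up to a constant factor.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

A data structure for approximate nearest neighbor search stores $n$ points of a metric space. Given a query, it must report a stored point that is at most $c$ times farther from the query than the closest one, and it should do so much faster than by inspecting all $n$ points. This paper concerns the case where each point is itself a multi-set of $s$ vectors in $(\R^d,\ell_p)$, with $p\in[1,2]$. Two such points $x=\{x_1,\dots,x_s\}$ and $y=\{y_1,\dots,y_s\}$ are compared by their Earth Mover's Distance,
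\[
\EMD(x,y)=\min_{\substack{\pi\colon[s]\to[s]\\ \text{bijection}}}\ \sum_{i=1}^s\|x_i-y_{\pi(i)}\|_p ,
\]
and the resulting metric space is denoted $\EMD_s(\R^d,\ell_p)$.

The usual route to such a data structure is to map $\R^d$ into a random tree, embed $\EMD$ over that tree into $\ell_1$~\cite{C02,IT03}, and apply locality-sensitive hashing (LSH)~\cite{IM98,HIM12}. In high dimensions, the embedding of Andoni, Indyk, and Krauthgamer~\cite{AIK08} leads to approximation $O(\log^2 s)$. Jayaram, Waingarten, and Zhang~\cite{JWZ24} reduced this to $\tilde O(\log s)=\log s\cdot\mathrm{poly}(\log\log s)$ by letting the hash function depend on the dataset. Theirs is the only proof of that bound of which we are aware. We give a much shorter one, which also removes the $\log\log s$ factors.

\begin{theorem}[Main Result; see Theorem~\ref{thm:ann}]\label{thm:main}
Fix $\eps\in(0,1)$ and $p\in[1,2]$. Nearest neighbor search among $n$ points of $\EMD_s(\R^d,\ell_p)$ can be solved with approximation $O(\eps^{-1}\log s)$, preprocessing time $n^{1+\eps}\cdot\mathrm{poly}(sd)$, and query time $n^{\eps}\cdot\mathrm{poly}(sd)$.
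\end{theorem}

\noindent\textbf{Data-Dependent Hashing.} In~\cite{JWZ24}, the data structure is derived from a data-dependent LSH family (Definition~\ref{def:lsh}) with approximation $\tilde O(\log s\cdot\log^2(1/p_2)/(1-p_1))$. Our proof of Theorem~\ref{thm:main} does not pass through that statement, but the same lemma recovers it with a better approximation.

\begin{theorem}[Data-Dependent Hashing for $\EMD$]\label{thm:lsh}
Fix $p\in[1,2]$. Let $r>0$ and $0<p_2<p_1<1$, and let $\mu$ be a distribution on $\EMD_s(\R^d,\ell_p)$. There is a hash family which is $(r,cr,p_1,p_2)$-sensitive for $\mu$, with
\[
c=O\left(\log s\cdot\frac{\log(2/p_2)}{1-p_1}\right).
\]
Given sample access to $\mu$, a function from the family can be initialized in time $\mathrm{poly}(sd/p_2)$ and evaluated in time $\mathrm{poly}(sd)\cdot\log(2/p_2)$.
\end{theorem}

For $p=1$ and constant $p_1,p_2$, approximation $\Omega(\log s)$ is necessary in general, as deduced from~\cite{AIK08} in~\cite[Section~8]{JWZ24}. The dependence on $s$ in Theorem~\ref{thm:lsh} is therefore tight.

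\subsection{Overview of Contributions and Techniques}\label{sec:overview}

\textbf{The Proof of~\cite{JWZ24}.} That proof first reduces to the hypercube. It then samples from the dataset and builds a quadtree whose edges have the data-dependent weights of~\cite{CJLW22} near the sample, and the data-independent weights of~\cite{AIK08} elsewhere. With high probability the tree does not contract a given pair. Its expansion at $x$, however, grows with the Chamfer distance
\[
\Chamfer(x,\Omega)=\sum_{a\in x}\min_{b\in\Omega}\|a-b\|_p
\]
from $x$ to the set $\Omega$ of sampled vectors. The authors bound this distance for ``locally-dense'' points, treat the other points with a second collection of hash families, and glue the two schemes together.

We keep two of their ideas: a tree that is fitted to a sample and completed in a data-independent way, and the Chamfer distance as the measure of fit. What changes is where the Chamfer distance is paid. In our tree it appears as an additive error in the \emph{contraction}, and the expected expansion is $O(\log s)$ for every pair.

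\medskip\noindent\textbf{Step 1: A Tree Around One Point.} Fix a point $z$, which we call the pivot. At geometrically decreasing radii, carve $\R^d$ by balls centered at the $s$ vectors of $z$, in random order, as in~\cite{CKR01,FRT04}. Over all radii together this costs expansion $O(\log s)$. A vector $a$ falls outside every ball once the radius drops below its distance $\dist(a,z)$ to the closest center. At that moment we hash $a$ once, with an ordinary LSH for $\ell_p$, and stop.

\begin{quote}
\textbf{Key Idea 1}: Each vector passes through at most one data-independent level, which adds only $O(\log s)$ to the expansion. That level already locates $a$ to within $\dist(a,z)/4$. The total error for a point $x$ is thus at most $\Chamfer(x,z)/4\le\EMD(x,z)/4$.
\end{quote}

\noindent\textbf{Step 2: Choosing the Pivot at Random.} This error may be far larger than the distance from a query to its nearest neighbor. But to separate $x$ from $y$, it only needs to be small compared with $\EMD(x,y)$.

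\begin{quote}
\textbf{Key Idea 2}: If $\by$ and $\bz$ are independent draws from the same distribution, then for every $x$ we have $\EMD(x,\bz)\le\EMD(x,\by)$ with probability at least $1/2$.
\end{quote}

This observation takes the place of local density, the second collection of hash families, and the gluing. Hashing around a random pivot removes, in expectation, a quarter of the query's bucket, and we recurse for $O(\log n)$ rounds. Finally, each point $x$ can be hashed at its own scale $\EMD(x,z)$. We therefore solve the \emph{nearest} neighbor problem directly, without the usual reduction to a fixed distance threshold and without any bound on the aspect ratio.

\subsection{Other Related Work}

\textbf{Random Partitions.} The ball carving and its harmonic-sum analysis (Claim~\ref{cl:carving}) are due to Calinescu, Karloff, and Rabani~\cite{CKR01} and Fakcharoenphol, Rao, and Talwar~\cite{FRT04}. That $s$ centers give expansion $O(\log s)$ on the whole space appears in~\cite{GNR10}; see also~\cite{EGKRTT14}. Such trees were set aside in~\cite{JWZ24} because they are expensive to evaluate, but with only $s$ centers this is not an obstacle. Random partitions whose cells scale with the distance to a subset are central to the work of Lee and Naor~\cite{LN05} on Lipschitz extension. The observation that an LSH bucket needs to look small only on the $s^2$ pairs in $x\times y$ comes from~\cite{AIK08}. We prove all that we use from these works.

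\medskip\noindent\textbf{Pivots and Data-Dependent Search.} Splitting a dataset by distance to a pivot goes back at least to vantage-point trees~\cite{Y93}. Shells around a center are hashed separately in~\cite{AINR14,AR15}, and dataset points are stored at the nodes of a hash tree in~\cite{ARS17,JWZ24}. General reductions from near neighbor search to average-distortion embeddings are given in~\cite{KNT21,AC21}. The related sketches of~\cite{BBMWWZ24} for $\ell_p$ also let each point choose a scale by rounding its distance to a center.

\section{Preliminaries}\label{sec:prelims}

\textbf{Notation.} We fix $p\in[1,2]$, assume $s\ge2$, and write $\|\cdot\|$ for the $\ell_p$ norm on $\R^d$. As in~\cite{JWZ24}, members of $\EMD_s(\R^d,\ell_p)$ are \emph{points}, the vectors in a point are its \emph{elements}, and random objects are set in boldface. Elements are counted with multiplicity. For a vector $a$ and a point $z$, let $\dist(a,z)=\min_{b\in z}\|a-b\|$. A matching from $x$ to $z$ pays at least $\dist(a,z)$ for each $a\in x$, so
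\begin{equation}\label{eq:chamfer}
\sum_{a\in x}\dist(a,z)\le\EMD(x,z).
\end{equation}

\noindent\textbf{Running Times.} Operations on real numbers, including draws from the uniform and $p$-stable distributions, have unit cost. A dictionary operation takes time linear in the length of its key. (Balanced search trees would add a logarithmic factor, which does not affect Theorem~\ref{thm:main}.) One value of $\EMD$ can be computed in time $\mathrm{poly}(sd)$ by the Hungarian method~\cite{K55}. Constants in running times may depend on $p$, while constants in approximation factors are absolute. Some of our hash functions involve countably many random choices. Each choice is made when it is first needed and is then stored in a dictionary.

\medskip\noindent\textbf{Two Standard Hash Families.} We use randomly shifted grids and the $p$-stable LSH of~\cite{DIIM04}.

\begin{fact}[Shifted Grids]\label{fact:grid}
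Let $I$ be countable, let $W>0$, and let $(\btheta_i)_{i\in I}$ be independent and uniform in $[0,1)$. For finitely supported $v\in\R^I$, put $\grid_W(v)=(\lfloor v_i/W+\btheta_i\rfloor)_{i\in I}$. Then
\[
\Prx[\grid_W(v)\ne\grid_W(v')]\le\frac{\|v-v'\|_1}{W}
\quad\text{and}\quad
\Prx[\grid_W(v)=\grid_W(v')]\le e^{-\|v-v'\|_1/W}.
\]
Zero coordinates are mapped to zero, so an evaluation only touches the support of $v$.
\end{fact}

\begin{proof}
Coordinate $i$ differs with probability $\min\{1,|v_i-v'_i|/W\}$, independently of the others.
\end{proof}

\begin{fact}[LSH for $\ell_p$]\label{fact:ground}
For each $t>0$ there is a distribution $\calG(t)$ over maps from $\R^d$ to integer vectors, which can be drawn and evaluated in time $O(d\log s)$, such that $\bg\sim\calG(t)$ satisfies, for all $a,b\in\R^d$,
\[
\Prx[\bg(a)\ne\bg(b)]\le 8\ln(2s)\cdot\frac{\|a-b\|}{t},
\qquad\text{and}\qquad
\Prx[\bg(a)=\bg(b)]\le\frac1{4s^2}\quad\text{if }\|a-b\|\ge t.
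\]
\end{fact}

\begin{proof}
Let $\kappa=2\ln(2s)$, so that $e^{-\kappa}=1/(4s^2)$. For $p=1$, take $\bg=\grid_{t/\kappa}$.

For $p>1$, let $\bxi$ be a standard symmetric $p$-stable variable and let $\bX$ consist of $d$ independent copies of it. Then $\langle\bX,v\rangle$ is distributed as $\|v\|\bxi$, and $M=\Ex|\bxi|$ is finite. The function $\psi(u)=\Ex\min\{1,u|\bxi|\}$ is non-decreasing and at most $Mu$. By monotone convergence $\psi(u)/u\to M$ as $u\downarrow0$, so there is $u_0>0$, depending only on $p$, with $\psi(u_0)\ge Mu_0/2$. The map $a\mapsto\grid_{t/u_0}(\langle\bX,a\rangle)$ separates $a$ and $b$ with probability $\psi(u_0\|a-b\|/t)$. Let $\bg$ concatenate $k=\lceil\kappa/\psi(u_0)\rceil\le2\kappa/\psi(u_0)$ independent copies of this map. It separates $a$ and $b$ with probability at most $kMu_0\|a-b\|/t\le4\kappa\|a-b\|/t$. If $\|a-b\|\ge t$, they collide with probability at most $(1-\psi(u_0))^k\le e^{-\kappa}$.
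\end{proof}

\section{Nearest Neighbors and Data-Dependent Hashing from a Pivot}\label{sec:theorems}

\subsection{The Crucial Ingredient}

Both theorems follow from one lemma, which is proved in Section~\ref{sec:pivot}.

\begin{lemma}[Hashing Around a Pivot]\label{lem:pivot}
There is a number $\lambda=O(\log s)$, with $\lambda\ge2$, such that the following holds. For every point $z$ and every $R>0$ there is a hash family $\calH(z,R)$ such that $\bh\sim\calH(z,R)$ satisfies, for all points $x,y$:
\begin{enumerate}
\item[(a)] $\Prx[\bh(x)\ne\bh(y)]\le\lambda\cdot\EMD(x,y)/R$.
\item[(b)] If $\EMD(x,y)\ge\max\{R,\EMD(x,z)\}$, then $\Prx[\bh(x)=\bh(y)]\le1/2$.
\end{enumerate}
A function from the family can be initialized and evaluated in time $\mathrm{poly}(sd)$.
\end{lemma}

For nearest neighbor search we let each point pick $R$ by randomly rounding its distance to $z$.

\begin{lemma}[Removing the Scale]\label{lem:scale-free}
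For every point $z$ there is a hash family $\calH(z)$ such that $\bh\sim\calH(z)$ places $z$ in a bucket of its own and satisfies, for all points $x\ne z$ and $y$:
\begin{enumerate}
\item[(a)] $\Prx[\bh(x)\ne\bh(y)]\le3\lambda\cdot\EMD(x,y)/\EMD(x,z)$.
\item[(b)] If $\EMD(x,y)\ge\EMD(x,z)$, then $\Prx[\bh(x)=\bh(y)]\le1/2$.
\end{enumerate}
A function from the family can be initialized and evaluated in time $\mathrm{poly}(sd)$.
\end{lemma}

\begin{proof}
Draw $\btheta$ uniformly from $[0,1)$, and then $\bh_k\sim\calH(z,2^{k-\btheta})$ for each $k\in\Z$ (when first needed). Give $z$ a special hash value, and for $x\ne z$ set
\[
\bk(x)=\lfloor\log_2\EMD(x,z)+\btheta\rfloor,\qquad \bh(x)=\big(\bk(x),\,\bh_{\bk(x)}(x)\big).
\]
Let $D=\EMD(x,z)$ and $u=\EMD(x,y)/D$. For every value of $\btheta$, the scale $R=2^{\bk(x)-\btheta}$ lies in $(D/2,D]$. A collision requires $\bh_{\bk(x)}(x)=\bh_{\bk(x)}(y)$, so (b) follows from Lemma~\ref{lem:pivot}(b).

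Part (a) is trivial if $u>1/2$. Otherwise $\EMD(y,z)/D\in[1-u,1+u]$. Hence $y\ne z$, and $\log_2\EMD(y,z)$ differs from $\log_2D$ by at most $-\log_2(1-u)\le2u$. Thus $\bk(x)\ne\bk(y)$ with probability at most $2u$. By Lemma~\ref{lem:pivot}(a), $\bh_{\bk(x)}$ separates $x$ and $y$ with probability at most $2\lambda u$. The sum is at most $3\lambda u$.
\end{proof}

\subsection{The Data Structure and Proof of Theorem~\ref{thm:main}}

\begin{theorem}[Approximate Nearest Neighbor Search for $\EMD$]\label{thm:ann}
Let $\eps\in(0,1)$ and $c=72\lambda/\eps$. There is a randomized data structure with the following guarantees for every set $P$ of $n\ge2$ points in $\EMD_s(\R^d,\ell_p)$.
\begin{itemize}
\item \textbf{\emph{Preprocessing}}: It is built in time $n^{1+\eps}\log n\cdot\mathrm{poly}(sd)$.
\item \textbf{\emph{Query}}: Given a point $q$, it returns some $x\in P$ in time $n^{\eps}\log n\cdot\mathrm{poly}(sd)$. For each fixed $q$, with probability at least $9/10$, we have $\EMD(q,x)\le c\cdot\min_{y\in P}\EMD(q,y)$.
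\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} follows by using $\eps/2$ in place of $\eps$, since $n^{\eps/2}\ln n\le2n^{\eps}/\eps$.

Let $K=\lceil\log_{4/3}(2n^2)\rceil$, and note that $K\le12\ln n$. The data structure consists of $\lceil6n^{\eps}\rceil$ independent trees, each produced by $\textsc{Build}(P,0)$ in Figure~\ref{fig:build}. In each tree, a query $q$ starts at the root and repeatedly moves to the child labeled by its hash value, for as long as that child exists. The answer is the pivot closest to $q$ among all nodes visited.

\begin{figure}[H]
\begin{framed}
\noindent Subroutine $\textsc{Build}(Q,i)$

\smallskip\noindent\textbf{Input:} A non-empty set $Q\subseteq P$ and a depth $i<K$.\\
\textbf{Output:} A tree node.
\begin{enumerate}
\item Draw a uniformly random pivot $\bz\in Q$, and then $\bh\sim\calH(\bz)$. Store both in a new node.
\item If $i+1<K$, split $Q\setminus\{\bz\}$ into buckets according to $\bh$. For each non-empty bucket $Q'$, attach the child $\textsc{Build}(Q',i+1)$, labeled by the hash value of $Q'$.
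\end{enumerate}
\end{framed}
\caption{The $\textsc{Build}$ Algorithm.}\label{fig:build}
\end{figure}

\noindent\textbf{Analysis.} Fix $q$ and consider one tree. Let $\bz_i$ and $\bh_i$ be the pivot and the hash function that $q$ meets at depth $i$. Put $\bQ_0=P$ and, for $0\le i<K$,
\[
\bQ_{i+1}=\{y\in\bQ_i\setminus\{\bz_i\}:\bh_i(y)=\bh_i(q)\},
\]
with $\bQ_{i+1}=\emptyset$ if $\bQ_i=\emptyset$. Conditioned on all choices at depths less than $i$, if $\bQ_i$ is non-empty then $\bz_i$ is uniform in $\bQ_i$ and $\bh_i\sim\calH(\bz_i)$. Let $x^*$ be a nearest neighbor of $q$ in $P$ and let $r=\EMD(q,x^*)$. Call a pivot \emph{good} if it is within distance $cr$ of $q$.

\begin{claim}[The Bucket Empties]\label{cl:shrink}
$\Prx[\bQ_K\ne\emptyset]\le1/(2n)$.
\end{claim}

\begin{proof}
Condition on the choices at depths less than $i$, and suppose that $N=|\bQ_i|>0$. Let $\bA$ count the points of $\bQ_i$ that are strictly closer to $q$ than $\bz_i$ is. Since $\bz_i$ is uniform, $\Ex[\bA]\le N/2$. Given $\bz_i$, each of the other $N-\bA$ points enters $\bQ_{i+1}$ with probability at most $1/2$, by Lemma~\ref{lem:scale-free}(b). (If $\bz_i=q$, no point does.) So the expected size of $\bQ_{i+1}$ is at most $\Ex[\bA+(N-\bA)/2]\le3N/4$. It follows that $\Ex|\bQ_K|\le(3/4)^Kn\le1/(2n)$.
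\end{proof}

\begin{claim}[The Nearest Neighbor Survives]\label{cl:survive}
Let $\calE_i$ be the event that $x^*\in\bQ_i$ or that $q$ meets a good pivot at depth less than $i$. Then $\Prx[\calE_K]\ge n^{-\eps}$.
\end{claim}

\begin{proof}
The event $\calE_0$ always holds. Condition on choices at depths less than $i$ for which $\calE_i$ holds. If a good pivot has been met, then $\calE_{i+1}$ holds. Otherwise $x^*\in\bQ_i$, and we also condition on $\bz_i$. If $\bz_i$ is good, then again $\calE_{i+1}$ holds. If not, then $\EMD(q,\bz_i)>cr$, so $\bz_i$ is neither $q$ nor $x^*$. By Lemma~\ref{lem:scale-free}(a), $\bh_i$ then separates $q$ from $x^*$ with probability at most $3\lambda/c=\eps/24$. Therefore $\Prx[\calE_K]\ge(1-\eps/24)^K\ge e^{-\eps K/12}\ge n^{-\eps}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ann}]
If $\calE_K$ holds and $\bQ_K$ is empty, then $q$ has met a good pivot. By the two claims, this happens in a given tree with probability at least $n^{-\eps}-1/(2n)\ge n^{-\eps}/2$. All trees fail with probability at most $e^{-3}<1/10$. In each tree, a dataset point is hashed at most $K$ times, and the query visits at most $K$ nodes. Each hash evaluation and each distance computation takes time $\mathrm{poly}(sd)$, which gives the stated running times.
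\end{proof}

\subsection{The Data-Dependent Family and Proof of Theorem~\ref{thm:lsh}}

This subsection is not needed for Theorem~\ref{thm:main}. We use the definition of~\cite{JWZ24}.

\begin{definition}[Data-Dependent Hashing]\label{def:lsh}
A random map $\bh$ on $\EMD_s(\R^d,\ell_p)$ is $(r,cr,p_1,p_2)$-sensitive for a distribution $\mu$ if it has the following two properties.
\begin{itemize}
\item \textbf{\emph{Close Points}}: $\Prx[\bh(x)=\bh(y)]\ge p_1$ whenever $\EMD(x,y)\le r$.
\item \textbf{\emph{Far Points}}: $\Prx[\EMD(x,\by)>cr\text{ and }\bh(x)=\bh(\by)]\le p_2$ for every $x$, where $\by\sim\mu$ is independent of $\bh$.
\end{itemize}
\end{definition}

A single pivot $\bz\sim\mu$ with $\bh\sim\calH(\bz,cr)$ already achieves $p_1=1-\lambda/c$ and $p_2=3/4$, by Lemma~\ref{lem:pivot} and the symmetry between $\by$ and $\bz$. To lower $p_2$, we repeat inside each bucket.

\begin{proof}[Proof of Theorem~\ref{thm:lsh}]
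Set $T=\lceil\log_{4/3}(2/p_2)\rceil$, $m=\lceil8/p_2\rceil$, and $c=T\lambda/(1-p_1)$. Start with the whole space as one part, and refine this partition for $T$ rounds. In each round, draw $m$ fresh samples from $\mu$. Split each part that contains one of them by a fresh function from $\calH(\bz,cr)$, where $\bz$ is the first such sample. Leave the other parts unchanged. The value $\bh(x)$ names the final part of $x$: it lists the $T$ hash values that $x$ received, with a blank for each round in which its part was not split. An evaluation takes time $T\cdot\mathrm{poly}(sd)$, and the initialization costs at most $mT$ evaluations.

\emph{Close points.} If $\EMD(x,y)\le r$, then by Lemma~\ref{lem:pivot}(a) each round is the first to separate $x$ and $y$ with probability at most $\lambda/c$. They are separated with total probability at most $T\lambda/c=1-p_1$.

\emph{Far points.} Let $\bC_i$ be the part containing $x$ after $i$ rounds, and let $\bB_i=\{y\in\bC_i:\EMD(x,y)>cr\}$. We must show that $\Ex[\mu(\bB_T)]\le p_2$. Condition on the first $i$ rounds; we may assume $\mu(\bB_i)>0$. The event that no new sample falls in $\bC_i$ contributes at most $\mu(\bC_i)(1-\mu(\bC_i))^m\le1/m$ to the expectation of $\mu(\bB_{i+1})$. Outside this event, the pivot $\bz$ is distributed as $\mu$ conditioned on $\bC_i$. Draw $\by$ independently from $\mu$ conditioned on $\bB_i$. The inequality $\EMD(x,\by)<\EMD(x,\bz)$ forces $\bz\in\bB_i$, and given $\bz\in\bB_i$ the points $\by,\bz$ are independent and identically distributed. So the inequality holds with probability at most $1/2$. When it fails, Lemma~\ref{lem:pivot}(b) separates $\by$ from $x$ with probability at least $1/2$. Hence
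\[
\Ex[\mu(\bB_{i+1})]\le\tfrac34\Ex[\mu(\bB_i)]+\tfrac1m,
\qquad\text{and so}\qquad
\Ex[\mu(\bB_T)]\le\left(\tfrac34\right)^T+\tfrac4m\le p_2. \qedhere
\]
\end{proof}

\section{The Hash Family $\calH(z,R)$ and Proof of Lemma~\ref{lem:pivot}}\label{sec:pivot}

\subsection{The Embedding and Hash Family Construction}

Fix $z$ and $R$, and refer to the $s$ elements of $z$ as \emph{centers}. Let $L=\lceil\log_2(16s)\rceil$, and let $R_j=2^{-j}R$ for each \emph{level} $j\in\{0,\dots,L\}$. Figure~\ref{fig:word} assigns to every $a\in\R^d$ a word $\bw(a)$, which should be thought of as a root-to-leaf path in a tree.

\begin{figure}[H]
\begin{framed}
\noindent Subroutine $\textsc{PivotTree}(z,R)$

\smallskip\noindent\textbf{Input:} A point $z$ and a scale $R>0$.\\
\textbf{Output:} A random map $\bw$ from $\R^d$ to words.
\begin{enumerate}
\item Independently draw a uniformly random order of the centers, a uniform $\bbeta\in[1,2]$, and $\bg_j\sim\calG(R_j/4)$ for each level $j$ (Fact~\ref{fact:ground}).
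\item Let $\bsigma_j(a)$ be the first center in the order that is within distance $\bbeta R_j$ of $a$. If there is none, let $\bsigma_j(a)=\bot$.
\item To form $\bw(a)$, go through the levels $j=0,1,\dots,L$:
\begin{itemize}
\item If $\bsigma_j(a)\ne\bot$, append the center $\bsigma_j(a)$.
\item If $\bsigma_j(a)=\bot$, append the \emph{cell} $\bg_j(a)$ and stop.
\end{itemize}
\end{enumerate}
\end{framed}
\caption{The $\textsc{PivotTree}$ Embedding. A center and a cell always count as different letters.}\label{fig:word}
\end{figure}

A word ends at its first cell or at level $L$, so no word is a proper prefix of another. Thus if $\bw(a)\ne\bw(b)$, there is a first level $j$ at which both words have a letter and these letters differ. We then say that $a$ and $b$ \emph{split at level $j$}.

Next we apply the usual embedding of a tree into $\ell_1$, with one coordinate for each possible non-empty prefix. For each level $j$ reached by $\bw(a)$, let the vector $\boldf(a)$ have the entry $R_j$ at the prefix of $\bw(a)$ that ends at level $j$. Its other entries are zero. Equal words give equal vectors, and since $\sum_{i\ge j}R_i\le2R_j$,
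\begin{equation}\label{eq:split}
2R_j\le\|\boldf(a)-\boldf(b)\|_1\le4R_j\qquad\text{if $a$ and $b$ split at level $j$.}
\end{equation}
Using an independent grid from Fact~\ref{fact:grid}, a draw $\bh\sim\calH(z,R)$ is defined by
\[
\bF(x)=\sum_{a\in x}\boldf(a),\qquad \bh(x)=\grid_{R/16}(\bF(x)).
\]

\begin{fact}[Folklore; see~\cite{C02}]\label{fact:tree}
For all points $x,y$, we have $\|\bF(x)-\bF(y)\|_1=\min_{\pi}\sum_{a\in x}\|\boldf(a)-\boldf(\pi(a))\|_1$, where $\pi$ ranges over bijections from $x$ to $y$.
\end{fact}

\begin{proof}
The triangle inequality gives ``$\le$'' for every $\pi$. For equality, process the prefixes $u$ from longest to shortest, finishing with the empty one. At $u$, match as many as possible of the still unmatched elements of $x$ and $y$ whose words begin with $u$. The elements left over at $u$ all belong to $x$ or all belong to $y$. So in coordinate $u$, the non-zero terms $\boldf(a)-\boldf(\pi(a))$ have the same sign, and the triangle inequality is tight.
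\end{proof}

\noindent\textbf{Expansion and Contraction.} Lemma~\ref{lem:pivot} reduces to two estimates on $\bF$.

\begin{lemma}[Expansion]\label{lem:expand}
For all points $x,y$, we have $\Ex\|\bF(x)-\bF(y)\|_1\le136\ln(2s)\cdot\EMD(x,y)$.
\end{lemma}

\begin{lemma}[Contraction]\label{lem:contract}
If $\EMD(x,y)\ge\max\{R,\EMD(x,z)\}$, then $\|\bF(x)-\bF(y)\|_1\ge R/8$ with probability at least $3/4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pivot} assuming Lemmas~\ref{lem:expand} and~\ref{lem:contract}]
Fact~\ref{fact:grid} and Lemma~\ref{lem:expand} give (a) with $\lambda=16\cdot136\ln(2s)$. Under the hypothesis of (b), Fact~\ref{fact:grid} and Lemma~\ref{lem:contract} bound the collision probability by $1/4+e^{-2}<1/2$. Computing a word takes $s$ distance computations and at most one evaluation of some $\bg_j$, and $\bF(x)$ has at most $s(L+1)$ non-zero entries. So initialization and evaluation take time $\mathrm{poly}(sd)$.
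\end{proof}

\subsection{Proof of Lemma~\ref{lem:expand}}

We first account for the centers, by the argument of~\cite{CKR01,FRT04}.

\begin{claim}\label{cl:carving}
For all $a,b\in\R^d$, we have $\sum_{j=0}^LR_j\cdot\Prx[\bsigma_j(a)\ne\bsigma_j(b)]\le2\ln(2s)\cdot\|a-b\|$.
\end{claim}

\begin{proof}
Number the centers $z_1,\dots,z_s$ so that $m_i=\min\{\|a-z_i\|,\|b-z_i\|\}$ is non-decreasing in $i$, and let $I_i=[m_i,\,m_i+\|a-b\|]$. Suppose that $\bsigma_j(a)\ne\bsigma_j(b)$. Then some center is within distance $\bbeta R_j$ of $a$ or of $b$. Let $z_i$ be the first such center in the random order. It is not within distance $\bbeta R_j$ of both, since otherwise both would select it. By the triangle inequality, $\bbeta R_j\in I_i$. Moreover $m_1,\dots,m_i\le\bbeta R_j$, so $z_i$ comes first among $z_1,\dots,z_i$ in the random order. For fixed $i$, this last event has probability $1/i$ and is independent of $\bbeta$. As $\bbeta R_j$ is uniform in $[R_j,2R_j]$, writing $|\cdot|$ for length,
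\[
\sum_{j=0}^LR_j\cdot\Prx[\bsigma_j(a)\ne\bsigma_j(b)]
\le\sum_{i=1}^s\frac1i\sum_{j=0}^L\big|I_i\cap[R_j,2R_j]\big|
\le\sum_{i=1}^s\frac{\|a-b\|}{i}.
\]
The last step holds because the intervals $[R_j,2R_j]$ have disjoint interiors. Finally, $\sum_{i\le s}1/i\le1+\ln s\le2\ln(2s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Fix $a,b\in\R^d$, and let $\alpha_j$ be the probability that $\bw(a)$ ends with a cell at level $j$. These events are disjoint, so $\sum_j\alpha_j\le1$. They depend only on $\bbeta$, so they are independent of $\bg_0,\dots,\bg_L$.

If $a$ and $b$ split at level $j$, then either $\bsigma_j(a)\ne\bsigma_j(b)$, or both words end with a cell at level $j$ and $\bg_j(a)\ne\bg_j(b)$. By Fact~\ref{fact:ground} with $t=R_j/4$, the second alternative has probability at most $\alpha_j\cdot32\ln(2s)\|a-b\|/R_j$. Now (\ref{eq:split}) and Claim~\ref{cl:carving} give
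\[
\Ex\|\boldf(a)-\boldf(b)\|_1
\le4\sum_{j=0}^L\Big(R_j\cdot\Prx[\bsigma_j(a)\ne\bsigma_j(b)]+\alpha_j\cdot32\ln(2s)\|a-b\|\Big)
\le136\ln(2s)\|a-b\|.
\]
Sum over the pairs of a matching that attains $\EMD(x,y)$, and use the triangle inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:contract}}

\begin{proof}
Condition on $\bbeta$ and on the order of the centers. This determines which words end with a cell, and at which level. Call a pair $(a,b)\in x\times y$ \emph{bad} if $\bw(a)$ ends with a cell, at level $j$ say, and $\bg_j(a)=\bg_j(b)$ although $\|a-b\|\ge R_j/4$. By Fact~\ref{fact:ground} and a union bound over the $s^2$ pairs, with probability at least $3/4$ no pair is bad. Assume that this is the case.

Let $\pi$ attain the minimum in Fact~\ref{fact:tree}. If some pair matched by $\pi$ splits at level $0$, then $\|\bF(x)-\bF(y)\|_1\ge2R$ by (\ref{eq:split}), and we are done. Otherwise, each matched pair $(a,b)$ is of one of three kinds.
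\begin{itemize}
\item \textbf{The pair splits at a level $j\ge1$.} The common letter at level $j-1$ is not the last letter, so it is a center. Hence $\|a-b\|\le2\bbeta R_{j-1}\le8R_j\le4\|\boldf(a)-\boldf(b)\|_1$, by (\ref{eq:split}).
\item \textbf{The words are equal and end with a cell, at level $j$.} The pair is not bad and $\bsigma_j(a)=\bot$, so $\|a-b\|<R_j/4\le\dist(a,z)/4$.
\item \textbf{The words are equal and end with a center.} This center is at level $L$, so $\|a-b\|\le2\bbeta R_L\le R/(4s)$.
\end{itemize}
Summing over the $s$ matched pairs, and then using (\ref{eq:chamfer}) and the hypothesis of the lemma,
\[
\EMD(x,y)\le4\|\bF(x)-\bF(y)\|_1+\frac14\sum_{a\in x}\dist(a,z)+\frac R4
\le4\|\bF(x)-\bF(y)\|_1+\frac{\EMD(x,y)}2 .
\]
Therefore $\|\bF(x)-\bF(y)\|_1\ge\EMD(x,y)/8\ge R/8$.
\end{proof}

\end{document}
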